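\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\oW}{\overline{\mathcal{W}}{}}
\newcommand{\tW}{\widetilde{\mathcal{W}}{}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\oGr}{\overline{\mathrm{Gr}}{}}
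\newcommand{\bGr}{\mathbf{Gr}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\fn}{\mathfrak{n}^\vee}
\newcommand{\fu}{\mathfrak{u}^\vee}
\newcommand{\la}{\lambda}
\newcommand{\ula}{{\underline{\lambda}}}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\gr}{gr}

\title[Homology of generalized slices]{Homology of generalized slices and of spaces of rational curves in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple complex algebraic group with Langlands dual group $G^\vee$. A dominant coweight $\la$ and a coweight $\mu\leqslant\la$ determine a generalized transversal slice $\oW^\la_\mu$. Krylov and Perunov found Poincar\'e polynomials of minuscule convolution diagrams over these slices for almost dominant $\mu$. In this paper we determine the intersection homology of slices and convolution diagrams, together with its weights, for every $\mu$. It is a multiplicity space in the total coherent cohomology of a line bundle on the Springer resolution of $G^\vee$. We prove a more general formula in which the Borel subgroup is replaced by any parabolic subgroup $P$. It holds with coefficients of characteristic zero and, with two exceptions, of characteristic greater than the Coxeter number. For $\la=0$ it gives the homology of the space of based rational curves of any degree in any flag variety $G/P$. We apply it to obtain product formulas for all minuscule $G/P$, a stable range for Betti numbers, and the cohomology rings of spaces of curves of strictly monotone degree in type $A$.
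\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generalized slices and rational curves}
Let $G$ be a simple complex algebraic group. Braverman, Finkelberg and Nakajima \cite{BFN} attached a generalized transversal slice $\oW^\la_\mu$ to a dominant coweight $\la$ and a coweight $\mu\leqslant\la$. Writing $\la$ as a sum of dominant coweights, one obtains a convolution diagram $\tW^\ula_\mu\to\oW^\la_\mu$. For dominant $\mu$ the slice is a cone, and its intersection homology is given by the $q$-analogue of weight multiplicity \cite{Lu,Ka}. Krylov and Perunov \cite{KP} showed that a contracting action still exists when $\mu$ is \emph{almost dominant}, that is, $\langle\al^\vee,\mu\rangle\geqslant-1$ for all positive roots $\al^\vee$. In this range they computed the Poincar\'e polynomials of minuscule convolution diagrams. For other $\mu$ the method does not apply, and the homology is in general neither even nor pure.

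The problem is classical already for $\la=0$. The slice is then a space of based rational curves in the flag variety, or equivalently a moduli space of framed monopoles on $\mathbb{R}^3$ \cite{Ja}. The topology of the spaces $\Rat_d$ of based rational curves of degree $d$ in $G/P$ has been studied since Segal's paper \cite{Se}. As $d$ grows, their homology converges to that of the double loop space of $G/P$ \cite{BHMM}. In a fixed degree the homology was computed for projective spaces by Cohen, Cohen, Mann and Milgram \cite{CCMM}. Grassmannians and flag varieties of type $A$ were studied by Mann and Milgram \cite{MM1,MM2}. To our knowledge no formula valid for all $G/P$ and all $d$ was available, even with rational coefficients.

\subsection{Main results and structure of the paper}
In Section~\ref{S:def} we define slices $\oW^\la_\theta$ and convolution diagrams $\tW^\ula_\theta$ for any parabolic subgroup $P=LU$, and we state the results that we use from the literature. In Section~\ref{S:geom} we realize every such slice inside a convolution diagram over a slice of sufficiently dominant degree (Proposition~\ref{P:model}). This expresses its intersection homology through Iwahori-constructible sheaves (Proposition~\ref{P:reduction}).

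In Section~\ref{S:main} we prove the main result (Theorem~\ref{T:main}):
\[
\IH_n(\tW^\ula_\theta)\;\simeq\;\bigoplus_{2w-i=n}H^i\big(U^\vee,\;V^{\la_1}\otimes\dots\otimes V^{\la_N}\otimes\kk[e_L+\fu]\big)_{\theta,w}.
\]
Here $U^\vee$ is the unipotent radical of the dual parabolic subgroup, $\fu$ is its Lie algebra, $e_L$ is a regular nilpotent element of the dual Levi subalgebra, and the subscripts refer to explicit gradings. The right hand side is the cohomology of a finite complex of finite dimensional vector spaces. The field $\kk$ has characteristic zero or greater than the Coxeter number, with two exceptions. In characteristic zero the summand labelled by $w$ has weight $-2w$.

In Section~\ref{S:borel} we take $P=B$. The weight graded pieces of $\IH_*(\tW^\ula_\mu)$ are then multiplicity spaces in the cohomology groups $H^i(\tN,\CL_\mu)$ of a line bundle on the Springer resolution (Theorem~\ref{T:springer}). It follows that almost dominance of $\mu$ is equivalent to purity (Corollary~\ref{C:pure}).

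In Section~\ref{S:rat} we take $\la=0$ and obtain the homology of $\Rat_d$ for all $G/P$ and $d$ (Theorem~\ref{T:rat}). We deduce a product formula for all minuscule $G/P$ (Corollary~\ref{C:minuscule}) and show that the $n$-th Betti number is stable for $n<2\min d_i$ (Corollary~\ref{C:stable}). We also prove that the space of based curves of strictly monotone degree in the variety of full flags in $\BC^{n+1}$ has the rational cohomology ring of $\mathrm{GL}_n$ (Theorem~\ref{T:monotone}). An algebraic lemma needed for this is proved in the Appendix.

The main theorem is additive and does not describe cup products. Primes not exceeding the Coxeter number are not treated.

\subsection{Credits}
The main external input is the theorem of Arkhipov, Bezrukavnikov and Ginzburg \cite{ABG}, together with its modular version due to Achar--Riche \cite{AR} and Bezrukavnikov--Riche \cite{BR}. For $P=B$ our formula is in the spirit of the description of Eisenstein series in the geometric Langlands correspondence for $\BP^1$; see \cite{La,NY}. The relation between zastava and affine Richardson varieties appears in \cite{FKR}. The relation between Richardson varieties and extensions of standard sheaves appears in \cite{RSW}. The idea that global cohomology on the affine Grassmannian corresponds to the fiber at a regular nilpotent element is due to Ginzburg \cite{Gi}. The direct image of the constant sheaf of open zastava to the configuration space was studied by Raskin \cite{Ra}.

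\section{Definitions and Basic Properties}\label{S:def}

\subsection{Main objects}
Slices depend only on the adjoint group, so we take $G$ adjoint. Fix opposite Borel subgroups $B,B_-$ and put $T=B\cap B_-$. Let $\La$ be the coweight lattice and let $\al_i$, $i\in J$, be the simple coroots. For $\nu\in\La$ put $|\nu|=\langle\rho^\vee,\nu\rangle$, where $2\rho^\vee$ is the sum of the positive roots.

Fix a parabolic subgroup $P=LU\supset B$ with $L\supset T$. Let $P_-=LU_-$ be its opposite and let $J_L\subset J$ be the corresponding subset. Put $\La_P=\La/\sum_{i\in J_L}\BZ\al_i$. We regard elements $\theta\in\La_P$ as cosets in $\La$. Let $\chi$ be the sum of the roots of $U$. It is a character of $L$, so $\langle\chi,\theta\rangle$ is defined.

Let $\CO=\BC[[z]]$, and let $\Gr_G$ be the affine Grassmannian, with Schubert varieties $\oGr^\la_G$. For a group $H$ let $\bGr_H=H((z^{-1}))/H[z]$ be the thick Grassmannian, and let $H[[z^{-1}]]_1$ be the kernel of evaluation at $\infty$. For $\theta\in\La_P$ let $\bGr^\theta_{P_-}$ be the connected component containing the points $z^\nu$, $\nu\in\theta$. We say that the corresponding $P_-$-bundles on $\BP^1$ have degree $\theta$.

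\begin{Def}[Generalized slices and convolution diagrams]
Let $\CW_\theta$ be the moduli space of the following data:
\begin{itemize}
\item[(a)] a $G$-bundle on $\BP^1$;
\item[(b)] its trivialization on the formal neighbourhood of $\infty$;
\item[(c)] a $P_-$-structure of degree $\theta$ whose fiber at $\infty$ is $P_-$.
\end{itemize}
Let $p\colon\CW_\theta\to\bGr_G$ forget (c). For dominant $\la$ put $\oW^\la_\theta=p^{-1}(\oGr^\la_G)$. For a tuple $\ula=(\la_1,\dots,\la_N)$ of dominant coweights with sum $\la$ put
\[
\tW^\ula_\theta=\big(\oGr^{\la_1}_G\,\widetilde\times\cdots\widetilde\times\,\oGr^{\la_N}_G\big)\times_{\bGr_G}\CW_\theta .
\]
\end{Def}

The preimage of $P_-$ in $G[[z^{-1}]]$ is $U[[z^{-1}]]_1\cdot P_-[[z^{-1}]]$. Therefore
\begin{equation}\label{E:matrix}
\CW_\theta=U[[z^{-1}]]_1\times\bGr^\theta_{P_-},\qquad p(u,y)=uy .
\end{equation}
For $P=B$ and $\theta=\mu$ this is the matrix description \cite[Section~2(xi)]{BFN}, so we recover the varieties of \cite{BFN,KP}. For $\la=0$ and $d=\sum_{i\notin J_L}d_i\al_i$ with $d_i\geqslant0$, the variety
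\[
\Rat_d:=\oW^0_{-d}
\]
parametrizes the maps $\BP^1\to G/P_-$ of degree $d$ sending $\infty$ to the base point. The Chevalley involution identifies $G/P_-$ with $G/P$.

\subsection{Coefficients and intersection homology}
Let $h$ be the Coxeter number. Throughout, $\kk$ is an algebraically closed field satisfying the following condition.
\begin{itemize}
\item[$(*)$] Either $\kk$ has characteristic $0$, or it has characteristic $\ell>h$, with $\ell\neq19$ in type $E_7$ and $\ell\neq31$ in type $E_8$.
\end{itemize}
All sheaves have coefficients in $\kk$. For a variety $Z$ of pure dimension we put $\IH_n(Z)=H_c^{\dim Z-n}(Z,\IC_Z)$. For smooth $Z$ this is $H_n(Z;\kk)$.

In characteristic zero we use weights in the sense of \cite{BBD}, normalized so that pure classes in $\IH_n$ have weight $-n$. For smooth $Z$ these are Deligne's weights. We omit Tate twists. In Sections~\ref{S:def} and~\ref{S:geom} every shift $[m]$ is understood to carry the twist $(m/2)$.

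Let $G^\vee$ be the Langlands dual group over $\kk$. Let $V^\la$ be its simple module of highest weight $\la$, and let $V\mapsto\CS(V)$ be the geometric Satake equivalence \cite{MV}. Put $V^\ula=V^{\la_1}\otimes\dots\otimes V^{\la_N}$. The next proposition is standard; compare \cite{Zh} for $P=B$.

\begin{Prop}\label{P:basic}
The scheme $\tW^\ula_\theta$ is of finite type and has pure dimension $2|\la|-\langle\chi,\theta\rangle$. It is smooth if each $\la_k$ is minuscule or zero. We have
\begin{equation}\label{E:IH}
\IH_n(\tW^\ula_\theta)=H_c^{2|\la|-2\langle\chi,\theta\rangle-n}\big(\oW^\la_\theta,\,p^*\CS(V^\ula)\big).
\end{equation}
\end{Prop}

\begin{proof}
The $P_-$-structures are sections of fixed degree of a projective family over $\BP^1$, so they form a scheme of finite type.

Consider the stack of chains of modifications $\CP_0\dashrightarrow\dots\dashrightarrow\CP_N$ at $0$, bounded by $\ula$, together with a $P_-$-structure of degree $\theta$ on $\CP_N$. It maps to the stack of $P_-$-bundles of degree $\theta$, which is smooth of dimension $-\dim P-\langle\chi,\theta\rangle$. This map is a fibration, locally trivial in the smooth topology. Its fiber is the convolution variety of the reversed chain, of dimension $2|\la|$. Now $\tW^\ula_\theta$ is a $P_-$-torsor over the open substack where $\CP_0$ is trivial. This gives the claims on dimension and smoothness.

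The IC sheaves of the two convolution varieties are pulled back from the same sheaf on the product of the local Hecke stacks. Hence the IC sheaf of $\tW^\ula_\theta$ is the pullback of $\CS(V^{\la_1})\,\widetilde\boxtimes\cdots\widetilde\boxtimes\,\CS(V^{\la_N})$, shifted by $[-\langle\chi,\theta\rangle]$. Proper base change gives \eqref{E:IH}.
\end{proof}

\subsection{Iwahori orbits}
Let $I\subset G(\CO)$ and $I_-\subset G[[z^{-1}]]$ be the preimages of $B$ and $B_-$. Put $C_\nu=Iz^\nu\subset\Gr_G$ and $\Omega_\nu=I_-z^\nu\subset\bGr_G$, and let $j_\nu$ be the embedding of the cell $C_\nu$.

Let $\sD$ be the bounded derived category of sheaves on $\Gr_G$ that are constructible along the cells and supported on finitely many of them. We write $\sD(Z)$ for the analogous category of a locally closed union of cells $Z$. If $\nu$ is dominant, then $C_\nu$ is open in $\oGr^\nu_G$, and we put $\Delta_\nu=j_{\nu!}\kk[2|\nu|]$.

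\begin{Lem}\label{L:costalk}
For $\CG\in\sD$ there is a functorial isomorphism $H^k_c(\Omega_\nu,\CG)\simeq\Hom(j_{\nu!}\kk,\CG[k])$.
\end{Lem}

\begin{proof}
This is the usual argument with transversal slices \cite{KL}. The group $I\cap z^\nu G[[z^{-1}]]_1z^{-\nu}$ acts simply transitively on $C_\nu$. Its action identifies a neighbourhood of $C_\nu$ with $C_\nu\times\Omega_\nu$, and there $\CG$ is pulled back from $\Omega_\nu$. So the right hand side is the costalk of $\CG|_{\Omega_\nu}$ at $z^\nu$. A combination of loop rotation and a cocharacter of $T$ contracts $\Omega_\nu$ to $z^\nu$. By the contraction principle the costalk equals $H^*_c(\Omega_\nu,\CG)$.
\end{proof}

\subsection{The dual side}
Let $B^\vee=T^\vee N^\vee\subset G^\vee$ be the Borel subgroup whose roots are the positive coroots of $G$. Let $P^\vee=L^\vee U^\vee\supset B^\vee$ correspond to $J_L$. Denote by $\fn,\fu$ the Lie algebras of $N^\vee,U^\vee$. Choose root vectors $e_\beta\in\fn$, with dual coordinates $x_\beta$, and put
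\[
x_i=x_{\al_i},\qquad e=\sum_{i\in J}e_{\al_i},\qquad e_L=\sum_{i\in J_L}e_{\al_i}.
\]
The function $x_\beta$ has $T^\vee$-weight $-\beta$. We grade $R=\kk[\fn]$ by $\deg x_\beta=2$.

Let $\sC$ be the bounded derived category of finitely generated graded $B^\vee$-equivariant $R$-modules. The grading shift is $M\langle m\rangle_k=M_{k+m}$. Put $R(\nu)=\kk_\nu\otimes R$. By Hilbert's syzygy theorem the objects $R(\nu)\langle m\rangle$ generate $\sC$. We have
\begin{equation}\label{E:ext}
\Hom_\sC\big(R(\nu),R(\nu')\langle m\rangle[i]\big)=H^i(N^\vee,R_m)_{\nu-\nu'} .
\end{equation}
This vanishes unless $\nu\leqslant\nu'$.

\begin{Thm}[\cite{ABG,ARd,AR,BR}]\label{T:ABG}
There is a triangulated functor $\Xi\colon\sC\to\sD$ with the following properties.
\begin{enumerate}
\item We have $\Xi(M\langle1\rangle)\simeq\Xi(M)[1]$, and $\Xi$ induces isomorphisms
\[
\bigoplus_{i+m=k}\Hom_\sC(M,M'\langle m\rangle[i])\simeq\Hom_\sD(\Xi M,\Xi M'[k]).
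\]
\item We have $\Xi(V\otimes M)\simeq\Xi(M)*\CS(V)$ for $V\in\Rep G^\vee$.
\item The complex $\Xi R(\nu)$ is supported on $\overline{C_\nu}$, and its restriction to $C_\nu$ is a shift of $\kk$. For dominant $\nu$ it is $\Delta_\nu$.
\item In characteristic zero $\Xi$ lifts to mixed sheaves, compatibly with \textup{(2)} and \textup{(3)}, and $\langle1\rangle$ corresponds to $[1](1/2)$.
\end{enumerate}
\end{Thm}

In characteristic zero this is \cite[Section~9]{ABG}; see \cite{ARd} for simply connected $G^\vee$. There $\Xi R(\nu)$ is a Wakimoto sheaf. In characteristic $\ell$ one composes the degrading functor of \cite{AR}, which takes values in the extended principal block, with the Finkelberg--Mirkovi\'c equivalence proved in \cite{BR}. Both match costandard objects, so (3) follows from the description of the exotic costandard objects in \cite{MR}. The two exceptions in $(*)$ come from \cite{BR}.

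These references use the negative Borel subgroup and costandard sheaves. Our form is obtained by applying Verdier duality on $\sD$, and duality composed with the Chevalley involution on the coherent side.

\section{Generalized slices vs Iwahori orbits}\label{S:geom}

\subsection{Passing to a dominant degree}
Let $\eta$ be a dominant coweight that is central in $L$. Then $U_\eta:=z^\eta U[z]z^{-\eta}$ is contained in $U[z]$, and $C_\eta=U[z]z^\eta\simeq U[z]/U_\eta$.

Recall that multiplication $U[z]\times U[[z^{-1}]]_1\to U((z^{-1}))$ is an isomorphism. So for $a=(u,y)\in\CW_\theta$ there is a unique $v(a)\in U[z]$ such that $v(a)z^\eta uz^{-\eta}\in U[[z^{-1}]]_1$. Put
\[
a'=\big(v(a)z^\eta uz^{-\eta},\,z^\eta y\big)\in\CW_{\theta+\eta}.
\]

\begin{Prop}\label{P:model}
The map $a\mapsto\big([v(a)z^\eta,p(a)],\,a'\big)$ is an isomorphism
\[
\oW^\la_\theta\simeq\big(C_\eta\,\widetilde\times\,\oGr^\la_G\big)\times_{\bGr_G}\CW_{\theta+\eta}.
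\]
It identifies $p^*\CS(V^\ula)$ with the pullback of $\kk\,\widetilde\boxtimes\,\CS(V^\ula)$.
\end{Prop}

\begin{proof}
Consider the quotient $U_\eta\backslash U((z^{-1}))$. The map $u\mapsto z^\eta uz^{-\eta}$ identifies $U[[z^{-1}]]_1$ with it. The map $(vz^\eta,u')\mapsto v^{-1}u'$ identifies $C_\eta\times U[[z^{-1}]]_1$ with it as well. By \eqref{E:matrix}, the map $a\mapsto(v(a)z^\eta,a')$ is therefore an isomorphism $\CW_\theta\simeq C_\eta\times\CW_{\theta+\eta}$.

We have $p(a')=v(a)z^\eta p(a)$. So $p(a)\in\oGr^\la_G$ if and only if the relative position of $v(a)z^\eta$ and $p(a')$ is at most $\la$. The claim about sheaves is the definition of the twisted product.
\end{proof}

\begin{Rem}
For $P=B$ this map is the multiplication morphism $\oW^\eta_\eta\times\oW^\la_\mu\to\tW^{(\eta,\la)}_{\eta+\mu}$ of \cite[Section~5]{KP}. The proposition describes its image.
\end{Rem}

\subsection{The dominant part of $\CW_{\theta+\eta}$}
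For an $L$-dominant coweight $\kappa$ put $\Sigma(\kappa)=\{\nu\mid z^\nu\in\oGr^\kappa_L\}$. Let $\Sigma_0\subset\theta$ be a finite set. We say that a pair $(\eta,\kappa)$ is \emph{adapted} to $\Sigma_0$ if $\eta$ is as above, $\kappa\in\theta+\eta$ is dominant for $G$, and $\Sigma_0+\eta\subset\Sigma(\kappa)$. Such pairs exist. First choose $\kappa_0\in\theta$ with $\Sigma_0\subset\Sigma(\kappa_0)$, and then choose $\eta$ so large that $\kappa=\kappa_0+\eta$ is dominant.

Fix an adapted pair and put
\[
\Sigma=\Sigma(\kappa),\qquad Y=\oGr^\kappa_L,\qquad X=\bigsqcup_{\nu\in\Sigma}C_\nu .
\]
The set $\Sigma$ consists of those $\nu\in\theta+\eta$ for which $z^\nu\in\oGr^\kappa_G$. It lies in the convex hull of the orbit of $\kappa$ under the Weyl group of $L$. Hence
\begin{equation}\label{E:dom}
\langle\al^\vee,\nu\rangle\geqslant0\quad\text{for all }\nu\in\Sigma\text{ and all roots }\al^\vee\text{ of }U .
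\end{equation}
For $\nu\in\theta+\eta$ let $\CW^{(\nu)}\subset\CW_{\theta+\eta}$ be the preimage of the $(I_-\cap L[[z^{-1}]])$-orbit of $z^\nu$ under the projection to $\bGr_L$. The union $\CW^\Sigma=\bigsqcup_{\nu\in\Sigma}\CW^{(\nu)}$ is open in $\CW_{\theta+\eta}$. It contains $Y$, embedded by $y\mapsto(1,y)$.

\begin{Lem}\label{L:geom}
The following holds.
\begin{enumerate}
\item The set $X$ is open in $\oGr^\kappa_G$. It is a locally trivial fibration over $Y$, whose fibers are $U(\CO)$-orbits isomorphic to $\BA^{\langle\chi,\kappa\rangle}$.
\item For $\nu\in\Sigma$ the map $p$ identifies $\CW^{(\nu)}$ with $\Omega_\nu$.
\item We have $\CW^\Sigma\cap p^{-1}(X)=Y$ as sets.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $v_\chi$ be a highest vector in the irreducible representation of $G$ of highest weight $\chi$, and let $v_\chi^*$ be the dual covector.

Let us prove (1). If $g$ represents a point of $\oGr^\kappa_G$, then $z^{\langle\chi,\kappa\rangle}g^{-1}$ has no pole in this representation. The condition $z^{\langle\chi,\kappa\rangle}g^{-1}v_\chi\not\equiv0\pmod z$ is open and $I$-invariant. It holds at $z^\nu$ exactly when $\langle\chi,\kappa-\nu\rangle=0$, that is, when $\nu\in\Sigma$. So $X$ is open.

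By \eqref{E:dom} and the Iwahori factorization, $X=U(\CO)\cdot Y$. Also $lU(\CO)l^{-1}\subset U(\CO)$ whenever $l$ represents a point of $Y$. Consider the family over $Y$ with fibers $U(\CO)/lU(\CO)l^{-1}$. The central series of $U$ presents it as an iterated torsor under vector bundles of total rank $\langle\chi,\kappa\rangle$. It maps bijectively onto the normal variety $X$, hence isomorphically.

Let us prove (2). We have $U_-((z^{-1}))=U_-[[z^{-1}]]\cdot U_-[z]$, and $U_-[z]$ fixes $z^\nu$ by \eqref{E:dom}. Hence $\CW^{(\nu)}=U[[z^{-1}]]_1\times I'z^\nu$, where $I'=I_-\cap P_-[[z^{-1}]]$. Now $I_-=U[[z^{-1}]]_1\times I'$, and by \eqref{E:dom} the stabilizer of $z^\nu\in\bGr_G$ in $I_-$ lies in $I'$.

Let us prove (3). Take a point $(u,y)\in\CW_{\theta+\eta}$ whose image lies in $X$. Represent $y$ by $l'u_-$, with $l'\in L((z^{-1}))$ and $u_-\in U_-((z^{-1}))$. Represent the image by $vl$, with $v\in U[z]$, $l\in L[z]z^\nu$ and $\nu\in\Sigma$. Then
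\[
g=(l^{-1}v^{-1}ul)\cdot(l^{-1}l')\cdot u_-\in G[z].
\]
The polynomial $\langle v_\chi^*,g^{-1}v_\chi\rangle=\chi(l^{-1}l')^{-1}$ has order zero at $\infty$, because $l$ and $l'$ have the same degree. So it is a nonzero constant. Thus $g$ maps $\BA^1$ into the open cell $ULU_-$, and its three factors are polynomial.

By \eqref{E:dom} we get $v^{-1}u\in lU[z]l^{-1}\subset U[z]$, so $u=1$. Also $l^{-1}l'u_-\in P_-[z]$, so $y$ is the point of $Y$ represented by $l$.
\end{proof}

\subsection{Reduction to global cohomology}
Let $j\colon X\hookrightarrow\Gr_G$ be the embedding.

\begin{Prop}\label{P:reduction}
There is a finite set $\Sigma_0\subset\theta$ such that for every pair adapted to it we have
\[
\IH_n(\tW^\ula_\theta)\simeq H^{2|\la+\eta|-n}\big(\Gr_G,\;j_!j^!(\Delta_\eta*\CS(V^\ula))\big).
\]
\end{Prop}

\begin{proof}
Since $\oW^\la_\theta$ is of finite type, its image in $\bGr_L$ meets finitely many orbits of $I_-\cap L[[z^{-1}]]$. Let $\Sigma_0$ be the set of their labels. The map $a\mapsto a'$ covers the translation of $\bGr_L$ by $z^\eta$, so it sends $\oW^\la_\theta$ into $\CW^\Sigma$. Put $\CG=\Delta_\eta*\CS(V^\ula)$. Proposition~\ref{P:model} and base change give
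\[
H^k_c\big(\oW^\la_\theta,p^*\CS(V^\ula)\big)=H_c^{k-2|\eta|}(\CW^\Sigma,p^*\CG).
\]

Put $\CG'=j_!j^!\CG$. The cone of $\CG'\to\CG$ is killed by $j_\nu^!$ for all $\nu\in\Sigma$. By Lemmas~\ref{L:costalk} and~\ref{L:geom}(2), its pullback has no compactly supported cohomology on any stratum of $\CW^\Sigma$. So we may replace $\CG$ by $\CG'$.

The fibers of $X\to Y$ are contractible and lie in cells, so $j^!\CG$ is the pullback of its restriction to $Y$. Parts (3) and (1) of Lemma~\ref{L:geom} now give
\[
H^k_c(\CW^\Sigma,p^*\CG')=H^k(Y,\CG'|_Y)=H^{k+2\langle\chi,\kappa\rangle}(\Gr_G,\CG').
\]
It remains to use \eqref{E:IH} and the equality $\langle\chi,\kappa\rangle=\langle\chi,\theta\rangle+2|\eta|$.
\end{proof}

\section{Homology of generalized slices}\label{S:main}

We now translate the two operations of Proposition~\ref{P:reduction} to the dual side.

\subsection{Global cohomology}
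The open set $\fn_{\mathrm{reg}}=\{\prod_ix_i\neq0\}$ is the orbit of $e$ under $B^\vee\times\BG_m$. The stabilizer of $e$ is
\[
S=(Z(G^\vee)\times\BG_m)\ltimes N^\vee_e ,
\]
where $\BG_m$ is embedded by $t\mapsto(2\rho^\vee(t),t)$. For an $S$-module $E$ let $E_m$ be the part of weight $m$ for this $\BG_m$. For $M\in\sC$ let $M_e\in D^b(\Rep S)$ be the derived fiber at $e$.

\begin{Prop}\label{P:fiber}
For $M\in\sC$ we have
\[
H^k(\Gr_G,\Xi M)\simeq\bigoplus_{i+m=k}H^i(M_e)_m .
\]
In characteristic zero the summand labelled by $m$ has weight $m$.
\end{Prop}

\begin{proof}
Put $F(M)=H^*(\Gr_G,\Xi M)$. The objects killed by $F$ form a thick subcategory $\mathsf K\subset\sC$, stable under $\langle1\rangle$. It is also stable under tensoring with $V\in\Rep G^\vee$. Indeed, the direct image of $\CG\,\widetilde\boxtimes\,\CS(V)$ to the first factor is an iterated extension of shifts of $\CG$.

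\emph{Step 1. We have $R(\nu)/x_i\in\mathsf K$ for all $\nu$ and $i$.}
Assume first that $\nu$ and $\nu'=\nu-\al_i$ are dominant. The costalk of $j_{\nu!}\kk$ at $z^{\nu'}$ is $H^*_c(O\cap C_\nu)$, where $O$ is a small conical neighbourhood of $z^{\nu'}$ in $\overline{C_\nu}$. Since $O\cap C_\nu$ is nonempty and open in $C_\nu$, this costalk surjects onto the line $H^*_c(C_\nu)$. Hence the morphism $j_{\nu'!}j_{\nu'}^!\Delta_\nu\to\Delta_\nu$ is surjective on global cohomology.

The source of this morphism is a direct sum of shifts of $\Delta_{\nu'}$. So some morphism $\Delta_{\nu'}[-2]\to\Delta_\nu$ is an isomorphism on global cohomology. By Theorem~\ref{T:ABG} and \eqref{E:ext}, the space $\Hom(\Delta_{\nu'}[-2],\Delta_\nu)$ is spanned by $\Xi(x_i)$. Thus the cone $R(\nu)/x_i$ of $x_i$ lies in $\mathsf K$.

For arbitrary $\nu$ take a sufficiently dominant $\zeta$, and put $r=\dim V^\zeta$. Exterior multiplication by a highest vector gives an exact complex of $B^\vee$-modules
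\[
0\to\kk_{r\zeta}\to V^\zeta\otimes\kk_{(r-1)\zeta}\to\dots\to{\textstyle\bigwedge^{r-1}}V^\zeta\otimes\kk_\zeta\to\kk\to0 .
\]
Tensoring it with $R(\nu)/x_i$ reduces the claim to the previous case.

\emph{Step 2. The functor $F$ factors through $M\mapsto M_e$.}
By Step~1, the cone of multiplication by $x_i$ on any object of $\sC$ lies in $\mathsf K$. A module killed by $x_i$ is a direct summand of this cone, so it lies in $\mathsf K$ too. Every module supported outside $\fn_{\mathrm{reg}}$ is an iterated extension of such modules.

Therefore $F$ factors through the Verdier quotient of $\sC$ by the complexes supported outside $\fn_{\mathrm{reg}}$. This quotient is the bounded derived category of the corresponding Serre quotient \cite[Theorem~3.2]{Mi}, which is $D^b(\Rep S)$. We denote the induced functor by $F$ again.

\emph{Step 3. The functor $F$ is exact on $\Rep S$, and $\dim F^m(E)=\dim E_m$.}
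A simple $S$-module $E$ is a character of $Z(G^\vee)\times\BG_m$. It is the fiber of some $R(\nu)\langle k\rangle$ with $\nu$ dominant, and then $E=E_m$ for $m=2|\nu|-k$. The space $F(E)=H^*(\Gr_G,\Delta_\nu[k])$ is a line in the same degree $m$. In characteristic zero this line has weight $m$.

The element $-1\in\BG_m$ is central in $S$. So every $S$-module is the direct sum of an even and an odd part. For modules of one parity, $F$ is concentrated in degrees of that parity. Hence all connecting homomorphisms vanish, and the claim follows.

\emph{Step 4.}
Let $E^\bullet$ be a bounded complex of $S$-modules whose lowest cohomology $H^a$ is in degree $a$. After truncation we may assume that $E^i=0$ for $i<a$. The composition $H^a[-a]\to E^\bullet\to E^a[-a]$ is a shift of an injection of modules. By Step~3 it induces an injection under $F$. So the sequence
\[
0\to F(H^a[-a])\to F(E^\bullet)\to F(\tau_{>a}E^\bullet)\to0
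\]
is exact. Induction on the number of nonzero cohomology modules finishes the proof. In characteristic zero all these maps respect weights, by Theorem~\ref{T:ABG}(4).
\end{proof}

\subsection{The functor $j_!j^!$}
Fix an adapted pair. Let $\sC_\Sigma\subset\sC$ be the triangulated subcategory generated by the objects $R(\nu)\langle m\rangle$ with $\nu\in\Sigma$ and $m\in\BZ$.

\begin{Lem}\label{L:proj}
Let $M'\to M\to M''$ be a distinguished triangle with $M'\in\sC_\Sigma$ and $\Hom(\sC_\Sigma,M'')=0$. Then $\Xi M'\simeq j_!j^!\,\Xi M$.
\end{Lem}

\begin{proof}
By Theorem~\ref{T:ABG}(1) it suffices to show that the objects $\Xi R(\nu)$, $\nu\in\Sigma$, generate $j_!\sD(X)$.

Put $Z=\oGr^\kappa_G\setminus X$. This set is closed by Lemma~\ref{L:geom}(1). By Theorem~\ref{T:ABG}(3), the category $\sD(Z)$ is generated by the objects $\Xi R(\nu')$ with $C_{\nu'}\subset Z$. Such a coweight satisfies $\nu'\leqslant\kappa$ and $\nu'\notin\theta+\eta$. So $\nu\not\leqslant\nu'$ for all $\nu\in\Sigma$. By \eqref{E:ext} we get $\Hom(\Xi R(\nu),\sD(Z))=0$.

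Thus $\Xi R(\nu)$ is supported on $\oGr^\kappa_G$ and restricts to zero on $Z$, so it lies in $j_!\sD(X)$. These objects generate $j_!\sD(X)$, again by Theorem~\ref{T:ABG}(3).
\end{proof}

\subsection{The main theorem}
The group $U^\vee$ acts by conjugation on the affine space $e_L+\fu$. The cohomology $H^*(U^\vee,V^\ula\otimes\kk[e_L+\fu])$ of this algebraic group is computed by the normalized Hochschild complex, with terms
\begin{equation}\label{E:hoch}
\kk[U^\vee]_+^{\otimes i}\otimes V^\ula\otimes\kk[e_L+\fu].
\end{equation}
Here $\kk[U^\vee]_+$ is the augmentation ideal. We grade this complex by $\La_P\times\BZ$ as follows:
\begin{itemize}
\item a vector of weight $\nu$ in $V^\ula$ has degree $(\nu,\,|\la-\nu|)$;
\item the coordinate $x_\beta$ on $e_L+\fu$ has degree $(-\beta,\,|\beta|-1)$;
\item a function of weight $-\beta$ on $U^\vee$ has degree $(-\beta,\,|\beta|)$.
\end{itemize}
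The differential preserves this grading. The part lying over a given $\theta\in\La_P$ is finite dimensional.

\begin{Thm}\label{T:main}
Assume $(*)$. For every parabolic subgroup $P$, every $\theta\in\La_P$ and every tuple $\ula$ of dominant coweights we have
\[
\IH_n(\tW^\ula_\theta)\simeq\bigoplus_{2w-i=n}H^i\big(U^\vee,\,V^\ula\otimes\kk[e_L+\fu]\big)_{\theta,w}.
\]
In characteristic zero the summand labelled by $w$ is the part of weight $-2w$.
\end{Thm}

\begin{proof}
Let $E^i$ be the sum of the weight spaces of $\kk[U^\vee]_+^{\otimes i}\otimes V^\ula\otimes\kk[\fu]$ with weights in $\theta$. The space $\bigoplus_iE^i$ is finite dimensional. Enlarge the set $\Sigma_0$ of Proposition~\ref{P:reduction} so that it contains all weights of this space. Choose an adapted pair and put $M=V^\ula\otimes R(\eta)$. Then $\Xi M=\Delta_\eta*\CS(V^\ula)$.

Put $B^\vee_L=B^\vee\cap L^\vee$ and $R_L=\kk[\fn/\fu]\subset R^{U^\vee}$. The functor $R\Gamma(U^\vee,-)$ sends $B^\vee$-equivariant $R$-modules to complexes of $B^\vee_L$-equivariant $R_L$-modules. It is right adjoint to the exact functor $R\otimes_{R_L}-$.

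Let $K$ be the direct summand of $R\Gamma(U^\vee,M)$ with weights in $\theta+\eta$. The normalized Hochschild complex represents $K$ by a bounded complex with terms
\[
K^i=E^i\otimes\kk_\eta\otimes R_L .
\]
Since $\Sigma_0+\eta\subset\Sigma$, the complex $M'=R\otimes_{R_L}K$ lies in $\sC_\Sigma$. Let $M''$ be the cone of the adjunction morphism $M'\to M$.

The weights of $\kk[U^\vee]_+$ and of the coordinates on $\fu$ pair negatively with $\chi$. Hence the summand of $R\Gamma(U^\vee,M')$ with weights in $\theta+\eta$ is $K$ itself, and the adjunction morphism induces the identity on it. So $R\Gamma(U^\vee,M'')$ has no weights in $\theta+\eta$. For $\nu\in\theta+\eta$ we get
\[
R\Hom_\sC\big(R(\nu),M''\langle m\rangle\big)=R\Gamma\big(B^\vee_L\times\BG_m,\;\kk_{-\nu}\otimes R\Gamma(U^\vee,M'')\langle m\rangle\big)=0 .
\]

Lemma~\ref{L:proj} now gives $j_!j^!\,\Xi M\simeq\Xi M'$. By Propositions~\ref{P:reduction} and~\ref{P:fiber},
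\[
\IH_n(\tW^\ula_\theta)\simeq\bigoplus_{i+m=2|\la+\eta|-n}H^i(M'_e)_m .
\]
The terms of $K$ are free over $R_L$, so $M'_e$ is the ordinary fiber of $K$ at $e_L$. This fiber is the $\theta$-part of the complex \eqref{E:hoch}, tensored with $\kk_\eta$.

The group $\BG_m\subset S$ acts with weight $2|\nu|$ on a vector of weight $\nu$. It acts with weight $2-2|\beta|$ on $x_\beta$, and with weight $-2|\beta|$ on a function of weight $-\beta$ on $U^\vee$. Thus $m=2|\la+\eta|-2w$, and so $n=2w-i$. In characteristic zero the weight of this summand is smaller by $i$ than that of a pure class. It equals $-n-i=-2w$.
\end{proof}

\begin{Rem}
For $P=G$ the theorem says that $\IH_*(\oGr^\la_G)$ is $V^\la$ with its principal grading. In characteristic zero the cohomology of $U^\vee$ may be replaced by that of the Lie algebra $\fu$.
\end{Rem}

\section{Poincar\'e polynomials of convolution diagrams over slices}\label{S:borel}

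In this section $P=B$ and $\kk$ has characteristic zero. Let $\tN=G^\vee\times^{B^\vee}\fn$ be the Springer resolution. Let $\CL_\mu$ be the line bundle on $\tN$ attached to the character $-\mu$ of $B^\vee$; it is globally generated for dominant $\mu$. We write $H^i(\tN,\CL_\mu)_k$ for the part of polynomial degree $k$ along the fibers.

\begin{Thm}\label{T:springer}
For every $\mu\in\La$ and every $\ula$ we have
\[
\gr^W_{-2w}\IH_{2w-i}(\tW^\ula_\mu)\simeq\big(V^\ula\otimes H^i(\tN,\CL_\mu)_{|\la-\mu|-w}\big)^{G^\vee}.
\]
There are no classes of odd weight.
\end{Thm}

\begin{proof}
A cochain in \eqref{E:hoch} of weight $\mu$ and of degree $k$ in the variables $x_\beta$ has $w=|\la-\mu|-k$. Frobenius reciprocity gives
\[
H^i(N^\vee,V^\ula\otimes R)_\mu=\big(V^\ula\otimes H^i(\tN,\CL_\mu)\big)^{G^\vee}.
\]
Now apply Theorem~\ref{T:main}.
\end{proof}

\begin{Cor}\label{C:pure}
The intersection homology of $\oW^\la_\mu$ is pure for all dominant $\la\geqslant\mu$ if and only if $\mu$ is almost dominant.
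\end{Cor}

\begin{proof}
By Theorem~\ref{T:springer}, purity for all $\la$ means that $H^i(\tN,\CL_\mu)=0$ for all $i>0$. By Broer's theorem \cite[Theorem~2.4]{Br}, this holds exactly when $\langle\al^\vee,\mu\rangle\geqslant-1$ for all positive roots $\al^\vee$.
\end{proof}

This explains why the same inequality appears in \cite{Br} and in \cite{KP}.

\begin{Rem}[The case $G=\mathrm{PGL}_2$]
Let $\omega$ be the fundamental coweight and $\al$ the simple coroot. Take $\ula=(\omega,\dots,\omega)$ and $\mu=N\omega-k\al$, with any $k\geqslant0$. For $0\leqslant a\leqslant N/2$, the multiplicity of $V^{N\omega-a\al}$ in $V^\ula$ is $c_a=\binom Na-\binom N{a-1}$. Here $\fn$ acts trivially on $R$. So highest vectors contribute to $H^0$ and lowest vectors contribute to $H^1$. We obtain
\[
\sum_n\dim H_n(\tW^\ula_\mu)\,t^n=\sum_{a\leqslant k}c_a\,t^{2a}+\sum_{a>N-k}c_a\,t^{2(N-a)+1},
\]
where both sums are restricted to $0\leqslant a\leqslant N/2$. The second sum is empty exactly when $N-2k\geqslant-1$, which is the range treated in \cite{KP}.
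\end{Rem}

\section{Spaces of rational curves}\label{S:rat}

\subsection{The general formula}
Let $A$ be the free graded commutative $\BQ$-algebra with generators $x_\beta,\xi_\beta$, where $\beta$ runs over the roots of $\fu$. Both generators have multidegree $\beta\in\La_P$. Their homological degrees are $2|\beta|-2$ and $2|\beta|-1$ respectively. Using a Chevalley basis, put $x=\sum x_\beta e_\beta$ and $\xi=\sum\xi_\beta e_\beta$. Define a differential by
\[
\partial\xi=-\tfrac12[\xi,\xi],\qquad\partial x=-[\xi,e_L+x].
\]
Let $A_d$ be the part of multidegree $d$.

\begin{Thm}\label{T:rat}
For every flag variety $G/P$ and every degree $d$ we have $H_n(\Rat_d;\BQ)\simeq H_n(A_d,\partial)$. For every field $\kk$ satisfying $(*)$ we have
\[
H_n(\Rat_d;\kk)\simeq\bigoplus_{2w-i=n}H^i\big(U^\vee,\kk[e_L+\fu]\big)_{-d,w}.
\]
\end{Thm}

\begin{proof}
The variety $\Rat_d$ is smooth, so the second claim is Theorem~\ref{T:main} for $\la=0$. The first follows from it, since $A$ is the Chevalley--Eilenberg complex of $\fu$ with coefficients in the functions on $e_L+\fu$.
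\end{proof}

\subsection{Minuscule flag varieties}
Assume that $P$ is maximal and $G/P$ is minuscule. Equivalently, $\fu$ is abelian. The heights of the roots of $\fu$ lie between $1$ and $h-1$.

Decompose $\fu$ under the principal $\mathfrak{sl}_2$-triple of $L^\vee$ containing $e_L$. The Jordan blocks of $\operatorname{ad}e_L$ then occupy the heights $a_k,a_k+1,\dots,b_k$, where $b_k=h-a_k$. All $\mathfrak{sl}_2$-weights are at most $h-2$ in absolute value, so these numbers are the same in characteristic $\ell>h$ as in characteristic zero. In the simply laced cases they are as follows.
\[
\begin{array}{l|c|l}
G/P&h&a_k\\ \hline
\text{Grassmannian of $m$-planes in }\BC^n,\ 2m\leqslant n&n&1,2,\dots,m\\
\text{quadric of dimension }2n-2&2n-2&1,\ n-1\\
\text{spinor variety of type }D_n&2n-2&\text{odd numbers}\leqslant n-1\\
\text{Cayley plane}&12&1,\ 4\\
\text{Freudenthal variety}&18&1,\ 5,\ 9
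\end{array}
\]

\begin{Cor}\label{C:minuscule}
For minuscule $G/P$ we have
\[
\sum_{d,n}\dim H_n(\Rat_d;\BQ)\,s^dt^n=\prod_k\frac{1+s\,t^{2b_k-1}}{1-s\,t^{2a_k-2}} .
\]
With coefficients in $\mathbb F_\ell$, where $\ell$ is as in $(*)$, the right hand side is multiplied by
\[
\prod_k\prod_{m\geqslant1}\frac{1+s^{\ell^m}t^{2b_k\ell^m-1}}{1-s^{\ell^m}t^{2b_k\ell^m-2}} .
\]
\end{Cor}

\begin{proof}
The group $U^\vee$ is the vector group $\fu$, and $u\in\fu$ acts on $e_L+\fu$ as the translation by $[u,e_L]$. A graded complement to $\ker(\operatorname{ad}e_L)$ acts freely, with quotient $\operatorname{coker}(\operatorname{ad}e_L)$. Therefore
\[
H^*(U^\vee,\kk[e_L+\fu])=\kk[\operatorname{coker}(\operatorname{ad}e_L)]\otimes H^*(\ker(\operatorname{ad}e_L),\kk).
\]
The cokernel has a basis of heights $a_k$, and the kernel has a basis of heights $b_k$.

In characteristic zero $H^*(\BG_a,\kk)$ is an exterior algebra on one class of degree $1$ and weight $1$. In odd characteristic $\ell$ it is freely generated by classes of degree $1$ and weights $\ell^m$, $m\geqslant0$, and classes of degree $2$ and weights $\ell^m$, $m\geqslant1$ \cite[I.4.27]{Jan}. It remains to apply Theorem~\ref{T:rat}.
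\end{proof}

For projective spaces this agrees with \cite{CCMM}. For Grassmannians compare \cite{MM1}.

\subsection{Stable range}

\begin{Cor}\label{C:stable}
For any $G/P$ and any $n<2\min_{i\notin J_L}d_i$, the $n$-th Betti number of $\Rat_d$ equals that of a connected component of $\Omega^2(G/P)$.
\end{Cor}

\begin{proof}
Let $i\notin J_L$. Then $\partial x_i=0$, so multiplication by $x_i$ is an injective map of complexes $A_d\to A_{d+\al_i}$. Its cokernel is spanned by the monomials not involving $x_i$.

If $\beta\neq\al_i$ contains $\al_i$ with coefficient $c$, then $|\beta|\geqslant c+1$. So $x_\beta$ and $\xi_\beta$ have homological degree at least $2c$. The generator $\xi_{\al_i}$ has degree $1$ and occurs at most once in a monomial. Hence the cokernel lies in degrees at least $2d_i+1$, and $x_i$ induces an isomorphism on $H_n$ for $n<2d_i$.

So we may increase all $d_i$ without changing the $n$-th Betti number. When all $d_i$ are large, the inclusion of $\Rat_d$ into its component of $\Omega^2(G/P)$ induces an isomorphism on $H_n$ by \cite{BHMM}.
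\end{proof}

The factor $2$ cannot be increased. For the Grassmannian of planes in $\BC^4$, Corollary~\ref{C:minuscule} shows that the Betti number in degree $2d+2$ is not yet stable.

\subsection{Multiplication morphisms and monotone degrees}
Let $P=B$, and let $\al,\beta$ be sums of simple coroots. If $\beta=\sum m_i\al_i$, put $x^\beta=\prod x_i^{m_i}$. Choose a dominant $\eta$ such that $\nu=\eta-\al$ and $\nu'=\nu-\beta$ are dominant.

Proposition~\ref{P:model} and Lemma~\ref{L:geom}(2) give $\Rat_\al\simeq C_\eta\cap\Omega_\nu$. By Poincar\'e duality, Lemma~\ref{L:costalk} and Theorem~\ref{T:ABG}, we get
\begin{equation}\label{E:rich}
H_*(\Rat_\al;\kk)\simeq\Hom^*(\Delta_\nu,\Delta_\eta)\simeq H^*(N^\vee,R)_{-\al}.
\end{equation}
The same holds for $\al+\beta$ and $\nu'$.

\begin{Prop}\label{P:mult}
There is a morphism $\Rat_\al\to\Rat_{\al+\beta}$ that acts under \eqref{E:rich} as multiplication by $x^\beta$, up to a nonzero scalar in each homological degree.
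\end{Prop}

\begin{proof}
We have $\tW^{(\eta,0)}_{\nu'}=\oW^\eta_{\nu'}$. So by \cite[Section~5]{KP} the multiplication morphism
\[
\mathbf m\colon\oW^\eta_\nu\times\Rat_\beta\to\oW^\eta_{\nu'}
\]
is an open embedding. In matrix terms $\mathbf m(g_1,g_2)=vg_1g_2v_-$, where $v\in U[z]$ and $v_-\in U_-[z]$ depend algebraically on $(g_1,g_2)$. Since $g_2\in G[z]$, we have $p(\mathbf m(g_1,g_2))=v\cdot p(g_1)$.

The group $U[z]$ acts on $\oGr^\eta_G$ through a unipotent group preserving the cells. Hence $\mathbf m^*p^*\CG\simeq p^*\CG\boxtimes\kk$, functorially in $\CG\in\sD(\oGr^\eta_G)$. Multiply by the compactly supported class of a point $g_2\in\Rat_\beta$ and extend by zero. This gives a natural transformation
\[
H^k_c(\Omega_\nu,\CG)\to H_c^{k+4|\beta|}(\Omega_{\nu'},\CG).
\]
By Lemma~\ref{L:costalk} and Yoneda's lemma, it is the composition with a morphism $\Delta_{\nu'}[-2|\beta|]\to\Delta_\nu$.

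By \eqref{E:ext}, such morphisms are classes in $H^i(N^\vee,R_m)_{-\beta}$ with $i+m=2|\beta|$. A nonzero normalized cochain of weight $-\beta$ satisfies $i+m/2\leqslant|\beta|$. So $i=0$, and the morphism is a multiple of $x^\beta$.

For $\CG=\Delta_\eta$ the transformation is Poincar\'e dual to the map on homology induced by $\mathbf m(-,g_2)\colon C_\eta\cap\Omega_\nu\to C_\eta\cap\Omega_{\nu'}$. This map is nonzero on $H_0$, so the multiple is nonzero.
\end{proof}

Now let $G=\mathrm{PGL}_{n+1}$. A degree $d$ is \emph{strictly monotone} if $0<d_1<\dots<d_n$, for one of the two standard numberings of the Dynkin diagram. Bryan, Elek, Manners, Salafatinos and Vakil \cite{BEMSV} proved that $\Rat_d$ then has the same class in the Grothendieck ring of varieties as the product of $\mathrm{GL}_n$ and an affine space. Their work suggests the following statement.

\begin{Thm}\label{T:monotone}
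If $d$ is strictly monotone, then there is a morphism $\mathrm{GL}_n\to\Rat_d$ inducing a ring isomorphism $H^*(\Rat_d;\BQ)\simeq H^*(\mathrm{GL}_n(\BC);\BQ)$.
\end{Thm}

\begin{proof}
Let $\al$ be the degree $(1,2,\dots,n)$ and put $\beta=d-\al$. By Lemma~\ref{L:app} below, multiplication by $x^\beta$ is a quasi-isomorphism $A_\al\to A_d$. By Proposition~\ref{P:mult} it remains to check the known isomorphism $\Rat_\al\simeq\mathrm{GL}_n\times\BA^n$.

A point of $\Rat_\al$ is a flag of subbundles $E_1\subset\dots\subset E_n\subset\CO_{\BP^1}^{n+1}$ with $\deg E_k=-k$, which is standard at $\infty$. Self-extensions of $\CO_{\BP^1}(-1)$ split. So there is a unique isomorphism $E_n\simeq\CO_{\BP^1}(-1)^n$ that is standard at $\infty$, and it makes the flag constant.

The embedding of $E_n$ is then $(z-a,\phi)\colon\BC^n\to\BC^n\oplus\BC$ for a matrix $a$ and a covector $\phi$. It is injective for all $z$ if and only if $\phi$ is cyclic for $a$. Such a pair is the same as a basis $\phi,\phi a,\dots,\phi a^{n-1}$ together with the characteristic polynomial of $a$.
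\end{proof}

\section{Appendix: a lemma on triangular matrices}

For $G=\mathrm{PGL}_{n+1}$ and $P=B$, the algebra $A$ has generators $x_{ab},\xi_{ab}$, $1\leqslant a<b\leqslant n+1$, of multidegree $\varepsilon_a-\varepsilon_b$. The differential is
\[
\partial\xi_{ab}=-\sum_{a<k<b}\xi_{ak}\xi_{kb},\qquad
\partial x_{ab}=\sum_{a<k<b}(x_{ak}\xi_{kb}-\xi_{ak}x_{kb}).
\]
Write a multidegree as $c=\sum c_a\varepsilon_a$. The condition $0<d_1<\dots<d_n$ means that $c_1,\dots,c_n\geqslant1$.

\begin{Lem}\label{L:app}
If $c_1,\dots,c_n\geqslant1$, then the map $A_c\to A[x_{12}^{-1},\dots,x_{n,n+1}^{-1}]_c$ is a quasi-isomorphism.
\end{Lem}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. Let $A'\subset A$ be the dg subalgebra generated by the variables with $a\geqslant2$. Put $A^\circ=A[x_{23}^{-1},\dots,x_{n,n+1}^{-1}]$.

As a vector space, $A_c$ is the direct sum of the spaces $f\cdot A'_{c-\deg f}$. Here $f$ runs over the monomials of length $c_1$ in the variables $x_{1b},\xi_{1b}$. Filter $A_c$ by the sum of the column indices of $f$. The associated graded complex is the direct sum of the complexes $f\cdot A'_{c-\deg f}$, and the same holds for $A^\circ_c$. The coordinates of $c-\deg f$ with indices $2,\dots,n$ are positive. By the induction hypothesis, $A_c\to A^\circ_c$ is a quasi-isomorphism.

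It remains to show that $x_{12}\colon A^\circ_c\to A^\circ_{c+\varepsilon_1-\varepsilon_2}$ is a quasi-isomorphism whenever $c_1\geqslant1$. Equivalently, $A^\circ/x_{12}$ must be acyclic in all multidegrees with first coordinate at least $2$.

Filter $A^\circ/x_{12}$ by the number of factors $\xi_{ab}$ with $a\geqslant2$. This filtration is finite. In the associated graded algebra the only generators with nonzero differential are
\[
x_{1b}\mapsto-\sum_{1<k<b}\xi_{1k}x_{kb},\qquad 3\leqslant b\leqslant n+1 .
\]
This maps the span of $x_{13},\dots,x_{1,n+1}$ to the span of $\xi_{12},\dots,\xi_{1n}$ by a triangular matrix with invertible diagonal entries $-x_{b-1,b}$. So these variables generate a Koszul complex whose homology is its coefficient ring. The only remaining variable of the first row is the odd variable $\xi_{1,n+1}$. Hence the homology lies in multidegrees with first coordinate at most $1$.
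\end{proof}

\end{document}
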